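\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pt}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the AFLT-type $q$-Baker--Forrester identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jiang and Zhou recently evaluated a constant term containing three
Macdonald polynomials. Their formula connects two extensions of the $q$-Morris
identity: (i) the $q$-Baker--Forrester identity; (ii) the AFLT-type identity of
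Albion, Rains and Warnaar. We give a short proof that uses neither extension.
A first-order recurrence removes one of the three polynomials, and what remains
is the antisymmetrized Mimachi--Noumi Cauchy kernel evaluated at one point.
The proof also replaces the three cases of the original theorem by a single
weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Askey's $q$-analogue~\cite{Askey} of the Selberg integral~\cite{Selberg} is
equivalent to a constant term identity conjectured by Morris~\cite{Morris} and
proved by Habsieger~\cite{Habsieger} and Kadell~\cite{Kadell}. Let $a,b,c$ be
nonnegative integers, write $(z)_k=(z;q)_k:=(z;q)_\infty/(zq^k;q)_\infty$ for
$k\in\Z$, and put
\[
\psi(\zeta):=(1/\zeta)_a(q\zeta)_b,\qquad
W:=\prod_{1\le i<j\le n}(x_i/x_j)_c(qx_j/x_i)_c .
\]
With $\CT_x$ the constant term in $x_1,\dots,x_n$, this \emph{$q$-Morris
identity} reads
\begin{equation}\label{eq-morris}
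\CT_x W\prod_{i=1}^n\psi(x_i/x_0)=M_n(a,b,c):=
\prod_{i=0}^{n-1}\frac{(q)_{ic+a+b}(q)_{(i+1)c}}{(q)_{ic+a}(q)_{ic+b}(q)_c}.
\end{equation}

Two extensions of \eqref{eq-morris} concern us. The first raises $c$ to $c+1$
among the first $m$ variables, where $1\le m\le n$. With $t=q^c$ and $\tau:=qt$,
this multiplies $W$ by
\[
D(x_1,\dots,x_m):=\prod_{1\le i<j\le m}(1-tx_i/x_j)(1-\tau x_j/x_i).
\]
Baker and Forrester~\cite{BF} predicted the resulting constant term, and
K\'arolyi, Nagy, Petrov and Volkov~\cite{KNPV} confirmed the prediction. The
second extension inserts two Macdonald polynomials. It is a $q$-analogue of an
integral of Alba, Fateev, Litvinov and Tarnopolskiy (AFLT)~\cite{AFLT}, and is
due to Albion, Rains and Warnaar~\cite{ARW}. Zhou~\cite{Zhou} gave a constant
term proof.

Following work of Xin and Zhou~\cite{XZ}, the two extensions were combined by
Huang, Jiang and Zhou~\cite{HJZ}. Write $P^{(q,t)}_\lambda[X]$ for the Macdonald
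polynomial in plethystic notation, and let
\[
Z_m:=\sum_{i\le m}x_i+\frac{q(1-t)}{1-\tau}\sum_{i>m}x_i,\qquad
\overline Z_m:=\sum_{i\le m}x_i^{-1}+\frac{1-t}{1-\tau}\sum_{i>m}x_i^{-1}.
\]
For partitions $\lambda,\xi,\mu$, their constant term is
\begin{multline}\label{def-F}
F_{n,m}(a,b,c,\lambda,\xi,\mu):=\CT_x\,x_0^{|\lambda|+|\xi|-|\mu|}
P^{(q,\tau)}_\lambda[\overline Z_m]\,
P^{(\tau,t)}_\xi(x_{m+1}^{-1},\dots,x_n^{-1})\\
\times P^{(q,\tau)}_\mu\Big[Z_m+\frac{q^{c-b}-q^a}{1-\tau}x_0\Big]
D(x_1,\dots,x_m)\,W\prod_{i=1}^n\psi(x_i/x_0).
\end{multline}
Let $\delta:=(m-1,\dots,1,0)$, let $\ell(\mu)$ be the length of $\mu$, and let
$n(\mu):=\sum_i(i-1)\mu_i$. Sequences are padded with zeros when necessary,
$\nu^+$ is the weakly decreasing rearrangement of $\nu$, and $\chi$ is the
indicator of a statement. We prove the following theorem.

\begin{thm}\label{thm-main}
Let $\ell(\lambda)<m$, $\ell(\mu)<m$ and $\ell(\xi)\le n-m$. Assume that
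\begin{equation}\label{eq-hyp}
\ell(\lambda)+\xi_1\le m,
\end{equation}
and let $\eta:=(\lambda+\delta,\xi)\in\N^n$. Then
\begin{align}\label{eq-main}
&F_{n,m}(a,b,c,\lambda,\xi,\mu)
=(-1)^{|\mu|}q^{(b+1)(|\lambda|+|\xi|)+\sum_i\binom{\mu_i}{2}-(c+1)n(\mu)}\\
&\quad\times P_\xi^{(\tau,t)}(1,t,\dots,t^{n-m-1})\,
P_\lambda^{(q,\tau)}\Big[\frac{1-q^{nc+m}}{1-\tau}\Big]
P_\mu^{(q,\tau)}\Big[\frac{1-q^{a+b+(n-1)c+m}}{1-\tau}\Big]\notag\\
&\quad\times\prod_{i,j=1}^{m-1}
(q^{(i-j)(c+1)-b-\mu_i+\lambda_{j+1}})_{\lambda_j-\lambda_{j+1}}
\prod_{i=1}^{m-1}
\frac{(q)_{ic-b-1+\eta^+_{m-i}}}{(q)_{i(c+1)-b-1-\mu_i+\lambda_1}}
\prod_{i=0}^{n-m}(q^{-ic-b})_{\eta^+_{m+i}}\notag\\
&\quad\times\prod_{i=2}^{m}(1-\tau^{i})\prod_{i=0}^{n-1}
\frac{(q)_{ic+a+b+\delta_{n-i}}\,(q)_{(i+1)c+\delta_{n-i}}}
{(q)_{ic+a+\eta^+_{n-i}}\,(q)_{ic+b+\delta_{n-i}+\mu_{n-i}}\,
(q)_{c+\chi(i>n-m)}}.\notag
\end{align}
\end{thm}

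As in \cite{HJZ}, for fixed $a$ and $c$ the right-hand side is read as a
rational function of $q^b$. In particular, $(q)_{r-b}/(q)_{s-b}$ means
$(q^{s+1-b})_{r-s}$.

Theorem~1.1 of \cite{HJZ} asserts \eqref{eq-main} in three cases:
(i) $\xi=\emptyset$; (ii) $\lambda=\emptyset$ and $\xi_1\le m$;
(iii) $|\lambda|+|\xi|\le\min\{m,n-m\}$. Each of them implies \eqref{eq-hyp}.
The proof in \cite{HJZ}, the only earlier one we know of, locates all zeros of
$F_{n,m}$ as a polynomial in $q^a$ by applying the Gessel--Xin
method~\cite{GX} to two auxiliary families of constant terms. It then obtains
one further value from the AFLT-type identity. For cases (ii) and (iii) it also
needs factorization theorems of Baker, Dunkl and Forrester~\cite{BDF} and of
Blondeau-Fournier, Lapointe and Mathieu~\cite{BLM}.

We use none of these results, and we do not locate any zeros. Our inputs are
\eqref{eq-morris} and the classical facts on Macdonald polynomials listed in
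Section~\ref{sec-prelim}. The argument has three steps.
\begin{enumerate}
\item \textbf{Removing $\xi$:} A cyclic shift of the variables shows that adding
a cell to $\xi$ changes the suitably normalized constant term by a quotient of
two linear factors.
\item \textbf{A series:} The same recurrence computes all moments of the
$q$-Morris weight. This lets us replace the constant term by a series over
compositions.
\item \textbf{Summation:} By evaluation duality, the series for $\xi=\emptyset$
is an instance of the nonsymmetric Cauchy identity, and hence a product.
\end{enumerate}

Step (1) is in the tradition of Aomoto~\cite{Aomoto} and Kadell~\cite{Kadell}.
Steps (2) and (3) carry over to nonsymmetric polynomials a known way of deriving
Selberg integrals from a Cauchy identity and evaluation symmetry; see
\cite[VI.9]{Mac95}, \cite{Warnaar} and especially \cite{ARW}. The structure
found in \cite{BDF,BLM}, which is the origin of the parameters $(\tau,t)$ and
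the alphabet $Z_m$, guided our choice of lemmas.

Section~\ref{sec-prelim} collects the known results. Section~\ref{sec-rec}
proves the recurrence and applies it twice. Section~\ref{sec-empty} evaluates
the constant term for $\xi=\emptyset$, and Section~\ref{sec-proof} puts the
answer in the form \eqref{eq-main}.

\section{Preliminaries}\label{sec-prelim}

In this section $q$ and $t$ are indeterminates, $\tau=qt$ and
$\F=\mathbb{Q}(q,t)$.

\subsection{Notation}
A star denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$. For a Laurent
polynomial $f$ over $\F$ we put $\bar f(x):=f^*(x^{-1})$. Let
$[k]_t!:=\prod_{i=1}^k(1+t+\dots+t^{i-1})$. For a weakly decreasing integer
sequence $\kappa$, let
\[
(z)_\kappa=(z;q,t)_\kappa:=\prod_i(zt^{1-i};q)_{\kappa_i}.
\]
If $\kappa$ is a partition, this equals
$\prod_{(i,j)\in\kappa}(1-zq^{j-1}t^{1-i})$. Inside plethystic brackets all
indeterminates are letters. The series
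$\sigma[X]:=\exp\big(\sum_{r\ge1}p_r[X]/r\big)$ turns sums of alphabets into
products, and
\begin{equation}\label{eq-sigma}
(z)_\infty=\sigma\Big[\frac{-z}{1-q}\Big],\qquad
(z)_k=\sigma\Big[z\,\frac{q^k-1}{1-q}\Big]\quad(k\in\Z).
\end{equation}

\subsection{The symmetric Macdonald polynomials}
The polynomial $P^{(q,t)}_\lambda$ is homogeneous of degree $|\lambda|$ and is
fixed by the star~\cite[VI.4]{Mac95}. From now on $P_\lambda$ without a
superscript means $P_\lambda^{(q,\tau)}$. The Cauchy
identity~\cite[VI, (4.13)]{Mac95} states that, with nonzero constants
$b_\lambda$,
\begin{equation}\label{eq-cauchy}
\sigma\Big[\frac{1-\tau}{1-q}X(u_1+\dots+u_r)\Big]
=\sum_{\ell(\lambda)\le r}b_\lambda P_\lambda[X]P_\lambda(u_1,\dots,u_r).
\end{equation}
Replacing $X$ by $X-\frac{1-q}{1-\tau}\zeta$ multiplies the left-hand side by
$\prod_{j=1}^r(1-\zeta u_j)$. Taking $r=\ell(\lambda)$ gives
\begin{equation}\label{eq-degree}
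\deg_\zeta P_\lambda\Big[X-\frac{1-q}{1-\tau}\zeta\Big]\le\ell(\lambda).
\end{equation}

\subsection{The nonsymmetric Macdonald polynomials}
We follow the conventions of \cite{Marshall}. Let $s_i$ exchange $x_i$ and
$x_{i+1}$. On Laurent polynomials in $x_1,\dots,x_n$ define
\begin{gather*}
T_i:=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
\omega f:=f(qx_n,x_1,\dots,x_{n-1}),\\
Y_i:=t^{i-n}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad
\Phi:=x_nT_{n-1}^{-1}\cdots T_1^{-1}=t^{1-n}T_{n-1}\cdots T_1x_1 .
\end{gather*}
One has $\overline{T_if}=T_i^{-1}\bar f$. For $\nu\in\Z^n$ let $\pt\nu$ be the
point with coordinates
\[
\pt{\nu}_i:=q^{-\nu_i}\,
t^{\#\{j<i:\,\nu_j\ge\nu_i\}+\#\{j>i:\,\nu_j>\nu_i\}}.
\]
In particular $\pt0=(1,t,\dots,t^{n-1})$, and we write $\ev f:=f(\pt0)$. The
nonsymmetric Macdonald polynomial $E_\nu$ is determined by the equations
$Y_iE_\nu=\pt{\nu}_i^{-1}E_\nu$ and the condition that $x^\nu$ has coefficient
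$1$. Let $V_\kappa$ be the span of the $E_\nu$ with $\nu^+=\kappa$. We use the
following facts.

\begin{enumerate}
\item[(E1)] \emph{Basis} \cite{Knop,MN}. The $E_\nu$ form a homogeneous basis,
unitriangular with respect to the monomials, and
$E_{\nu+(1,\dots,1)}=x_1\cdots x_nE_\nu$. All exponents in $E_\nu$ lie between
$\min\nu$ and $\max\nu$. The denominators of its coefficients divide products of
factors $1-q^it^j$ with $i\ge1$ and $j\ge0$.

\item[(E2)] \emph{Raising} \cite[\S3]{Marshall}. $\Phi E_\nu$ is a nonzero
multiple of $E_{(\nu_2,\dots,\nu_n,\nu_1+1)}$.

\item[(E3)] \emph{Evaluation} \cite{Cherednik}, \cite[\S3]{Marshall}. For
$\nu\in\N^n$ we have $\ev E_\nu=e_\nu\,(qt^n)_{\nu^+}$. Here $e_\nu$ is a power
of $t$ divided by a product of factors $1-q^it^j$ with $i,j\ge1$, and it does
not change when zeros are appended to $\nu$.

\item[(E4)] \emph{Duality} \cite{Cherednik}; see \cite[\S3]{CL} for these
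conventions. The bilinear form
$[f,g]:=\ev\big(f(Y_1^{-1},\dots,Y_n^{-1})g\big)$ satisfies
\[
[f,E_\nu]=f(\pt\nu)\ev E_\nu,\qquad [f,g]=[g,f],\qquad [T_if,g]=[f,T_ig].
\]

\item[(E5)] \emph{Cauchy identity} \cite[Theorem~A]{MN}. For $N\ge n$,
\[
\Omega(x;u):=\prod_{i=1}^N\prod_{j=1}^n
\frac{(q^{\chi(i\ge j)}tx_iu_j)_\infty}{(q^{\chi(i>j)}x_iu_j)_\infty}
=\sum_{\nu\in\N^n}a_\nu E_\nu(x_1,\dots,x_N)E_\nu^*(u_1,\dots,u_n),
\]
where $a_\nu\in\F$ is independent of $N$. (The case $n<N$ follows from the case
$n=N$, because setting the last variable to zero kills $E_\nu$ if the last entry
of $\nu$ is positive and otherwise deletes that entry~\cite[\S3]{Marshall}.)
\end{enumerate}

\subsection{Symmetrization and antisymmetrization}\label{subsec-sym}
For a permutation $\pi$ of length $\ell(\pi)$, let $T_\pi$ be the product of the
$T_i$ along a reduced word. The operator
$\mathcal S:=\sum_{\pi\in\mathfrak S_n}T_\pi$ maps $V_\kappa$ onto the line
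spanned by $P_\kappa^{(q,t)}\in V_\kappa$ \cite[\S2]{Marshall}. For $\kappa$
with negative entries, $P_\kappa^{(q,t)}$ is defined by dividing by a power of
$x_1\cdots x_n$.

We antisymmetrize only in the first $m$ variables. Let
$\Alt:=\sum_{\pi\in\mathfrak S_m}(-1)^{\ell(\pi)}\pi$,
$\Delta_t:=\prod_{1\le i<j\le m}(tx_i-x_j)$ and $\Delta:=\Delta_1$. Then
\cite[\S2]{Marshall}
\begin{equation}\label{eq-A}
\cA:=\frac{t^{\binom m2}}{[m]_t!}\sum_{\pi\in\mathfrak S_m}(-t)^{-\ell(\pi)}T_\pi
=\frac{\Delta_t}{[m]_t!\,\Delta}\Alt,\qquad \cA\Delta_t=\Delta_t .
\end{equation}
Thus $\cA f/\Delta_t$ is a Laurent polynomial symmetric in $x_1,\dots,x_m$. In
exactly $m$ variables, Macdonald's analogue of the Weyl character
formula~\cite[\S\S5.7--5.8]{Mac03} says that for $\nu\in\N^m$,
\begin{equation}\label{eq-weyl}
\cA E_\nu\in\F\,\Delta_tP_\mu\ \text{ if }\nu^+=\mu+\delta,\qquad
\cA E_\nu=0\ \text{ if $\nu$ has a repeated entry}.
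\end{equation}

\section{A recurrence and two applications}\label{sec-rec}

In this section $t=q^c$ unless stated otherwise. By (E1), the polynomials
$E_\nu$ can be used with parameters $(Q,t)$ for either $Q=q$ or $Q=\tau$. By
(E3), $\ev E_\nu\ne0$ in both cases.

\subsection{The recurrence}
Call a linear functional $L$ on Laurent polynomials in $y_1,\dots,y_k$
\emph{invariant} if $L(T_if)=tL(f)$ for all $i$ and $f$. Equivalently, $L$
vanishes on $(ty_i-y_{i+1})S$ whenever $S$ is symmetric in $y_i$ and $y_{i+1}$.
The functional $\ev$ is invariant. An invariant $L$ satisfies
$L\circ\mathcal S=[k]_t!\,L$. Hence it is determined by its values on symmetric
Laurent polynomials, and
\begin{equation}\label{eq-r}
L=r(\kappa)\ev\ \text{ on }V_\kappa,\qquad\text{where }
r(\kappa):=L\big(P^{(Q,t)}_\kappa\big)\big/\ev P^{(Q,t)}_\kappa .
\end{equation}

\begin{lem}\label{lem-rec}
Let $L$ be invariant. Let $\kappa,\kappa^-\in\Z^k$ be weakly decreasing, with
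$\kappa^-$ obtained from $\kappa$ by subtracting $1$ from $\kappa_i$, and put
$\theta:=Q^{\kappa_i-1}t^{1-i}$. Suppose that
\begin{equation}\label{eq-cyc}
L\big((y_1-q^{b+1})f\big)=L\big((q^aQy_k-q)\,f(Qy_k,y_1,\dots,y_{k-1})\big)
\end{equation}
for every $f$ whose exponents of $y_1$ lie between $\kappa^-_k$ and
$\kappa_1-1$. Then
\[
(1-q^aQt^{k-1}\theta)\,r(\kappa)=q^{b+1}(1-q^{-b}\theta)\,r(\kappa^-).
\]
\end{lem}

\begin{proof}
All operators and polynomials have parameters $(Q,t)$. Take $f=E_\nu$, where
$\nu^+=\kappa^-$ and $\nu_1=\kappa_i-1$. Then $Y_1f=\theta f$, and
$\Phi f\in V_\kappa$ by (E2). Since $y_k\omega=t^{k-1}\Phi Y_1$, we have
$y_k\omega f=t^{k-1}\theta\,\Phi f$. By (E1) applied to $f$ and to $\Phi f$, the
exponents of $y_1$ in $f$ therefore lie in the required range. Invariance gives
$L(y_1f)=L(\Phi f)$ and $L(\omega f)=L(Y_1f)=\theta L(f)$, so \eqref{eq-cyc}
becomes
\[
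(1-q^aQt^{k-1}\theta)L(\Phi f)=(q^{b+1}-q\theta)L(f).
\]
Now use \eqref{eq-r} and $\ev(\Phi f)=\ev(y_1f)=\ev f\ne0$.
\end{proof}

In both applications we take $y_j:=1/x_{n+1-j}$. The hypotheses of the lemma
come from two properties of the weight. First,
\[
(x_j-tx_i)(x_i/x_j)_c(qx_j/x_i)_c=(x_j-x_i)(qx_i/x_j)_c(qx_j/x_i)_c,
\]
so for any set $I$ of consecutive indices,
\begin{equation}\label{eq-anti}
W\prod_{i,j\in I,\ i<j}(x_j-tx_i)\quad
\text{is antisymmetric in the $x_i$ with $i\in I$}.
\end{equation}
Taking $|I|=2$ shows that $f\mapsto\CT_xf(y_1,\dots,y_k)SW$ is invariant whenever
$S$ is symmetric in $x_{n-k+1},\dots,x_n$. Second, the cyclic shift
\begin{equation}\label{eq-shift}
(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,x_1/q)
\end{equation}
preserves $W$ and preserves constant terms. It sends $(y_1,\dots,y_k)$ to
$(q/x_1,y_1,\dots,y_{k-1})$, and it sends $(y_1-q^{b+1})\psi(x_n)$ to
\begin{equation}\label{eq-psi}
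(q/x_1-q^{b+1})\psi(x_1/q)=(q^{a+1}/x_1-q)\psi(x_1).
\end{equation}

\subsection{The moments of the $q$-Morris weight}
For indeterminates $q,t,z,w$, define a linear functional $\cL$ on Laurent
polynomials in $x_1,\dots,x_n$ over $\F(z,w)$ by
\begin{equation}\label{def-L}
\cL(\overline E_\nu):=\frac{(z)_{\nu^+}}{(w)_{\nu^+}}\ev\overline E_\nu
\qquad(\nu\in\Z^n).
\end{equation}
It is invariant, because it is a multiple of $\ev$ on each of the $T_i$-stable
spaces $\overline V_\kappa$. We shall specialize it at
\begin{equation}\label{eq-spec}
t=q^c,\qquad w=q^{a+1}t^{n-1},\qquad z=q^{-b},\qquad x_0=qt^{n-1}/z .
\end{equation}
No pole arises, since the denominator of $(z)_{\nu^+}/(w)_{\nu^+}$ becomes a
product of the nonzero factors
\begin{equation}\label{eq-factors}
1-q^{a+j}t^{n-i}\quad\text{and}\quad1-q^{-b-j}t^{1-i}
\qquad(1\le i\le n,\ j\ge1).
\end{equation}
The next result is known; see Kaneko~\cite{Kaneko} and
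Marshall~\cite[\S4]{Marshall}.

\begin{prop}\label{prop-moments}
Under \eqref{eq-spec}, every Laurent polynomial $f$ satisfies
\[
\CT_xfW\prod_{i=1}^n\psi(x_i/x_0)=M_n(a,b,c)\,\cL(f).
\]
\end{prop}

\begin{proof}
The functional $L(f):=\CT_xf(y_1,\dots,y_n)W\prod_i\psi(x_i)$ is invariant. By
\eqref{eq-shift} and \eqref{eq-psi} it satisfies \eqref{eq-cyc} for all $f$,
with $k=n$ and $Q=q$. Starting from $0$, we reach any weakly decreasing $\kappa$
by first lowering the entries that are to be negative and then raising those
that are to be positive. Along this path Lemma~\ref{lem-rec} requires division
only by powers of $q$ and the factors \eqref{eq-factors}. Together with
\eqref{eq-morris}, it gives
\[
r(\kappa)=M_n(a,b,c)\,q^{(b+1)|\kappa|}(z)_\kappa/(w)_\kappa .
\]
Restoring $x_0$ multiplies the constant term of $P_\kappa^{(q,t)}(x^{-1})$
against the weight by $x_0^{-|\kappa|}$. Since $q^{b+1}/x_0=t^{1-n}$, the
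proposition holds for $f=P^{(q,t)}_\kappa(x^{-1})$. Both sides are invariant, so
it holds for all $f$.
\end{proof}

\subsection{Removing the partition $\xi$}
In \eqref{def-F}, the shift \eqref{eq-shift} places the last variable in front
of the $m$ variables of $D$. The next lemma moves it past them, at the cost of a
factor $t$. This is how the base $\tau=qt$ arises.

\begin{lem}\label{lem-exchange}
Let $m<n$ and $\phi(\zeta)=\sum_{j=-m}^mS_j\zeta^j$, where the $S_j$ are Laurent
polynomials in $x$ that are symmetric in $x_1,\dots,x_{m+1}$. Then
\[
\CT_x\phi(x_1)D(x_2,\dots,x_{m+1})W=\CT_x\phi(x_{m+1}/t)D(x_1,\dots,x_m)W.
\]
\end{lem}

\begin{proof}
We show that the two Laurent polynomials have the same symmetrization in
$x_1,\dots,x_{m+1}$. Write
\[
D(x_1,\dots,x_m)=(x_1\cdots x_m)^{1-m}\prod_{1\le i<j\le m}(x_j-tx_i)(x_i-\tau x_j),
\]
and first average each side over permutations of the $m$ arguments of its $D$.
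By \eqref{eq-anti}, this replaces $\prod(x_i-\tau x_j)$ by its antisymmetric
part. For degree reasons that part is a constant times $\prod(x_i-x_j)$, with
the same constant on both sides. Next take out the factor
\[
(x_1\cdots x_{m+1})^{1-m}\,W\prod_{1\le i<j\le m+1}(x_j-tx_i)(x_i-x_j),
\]
which is symmetric in $x_1,\dots,x_{m+1}$ by \eqref{eq-anti}. It remains to show
that, with $i$ and $j$ ranging over $1,\dots,m+1$,
\[
\sum_i\frac{x_i^{m-1}\phi(x_i)}{\prod_{j\ne i}(x_i-x_j)(x_j-tx_i)}
-\sum_i\frac{x_i^{m-1}\phi(x_i/t)}{\prod_{j\ne i}(x_j-x_i)(x_i-tx_j)}=0 .
\]
Here we may treat $t$ as an indeterminate. The left-hand side is the sum of the
residues, at $\zeta=x_i$ and $\zeta=x_i/t$, of
\[
\frac{(1-t)\,\zeta^m\phi(\zeta)}{\prod_{j=1}^{m+1}(\zeta-x_j)(x_j-t\zeta)} .
\]
The numerator is a polynomial of degree at most $2m$ and the denominator has
degree $2m+2$, so the residues sum to zero.
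\end{proof}

\begin{prop}\label{prop-xi}
Under the hypotheses of Theorem~\ref{thm-main},
\begin{multline*}
F_{n,m}(a,b,c,\lambda,\xi,\mu)\\
=q^{(b+1)|\xi|}P_\xi^{(\tau,t)}(1,t,\dots,t^{n-m-1})\,
\frac{(q^{-b};\tau,t)_\xi}{(q^{a+1}t^{n-m};\tau,t)_\xi}\,
F_{n,m}(a,b,c,\lambda,\emptyset,\mu).
\end{multline*}
\end{prop}

\begin{proof}
We may assume that $k:=n-m\ge1$ and, by homogeneity, that $x_0=1$. Let $L(f)$ be
the constant term \eqref{def-F} with $f(y_1,\dots,y_k)$ in place of
$P^{(\tau,t)}_\xi$. This functional is invariant. We have
\begin{equation}\label{eq-Z}
Z_m=Z_{m+1}-\frac{1-q}{1-\tau}\,x_{m+1},\qquad
\overline Z_m=\overline Z_{m+1}-\frac{1-q}{1-\tau}\,\frac{t}{x_{m+1}},
\end{equation}
and the images of $Z_m$ and $\overline Z_m$ under \eqref{eq-shift} are
$Z_{m+1}-\frac{1-q}{1-\tau}tx_1$ and
$\overline Z_{m+1}-\frac{1-q}{1-\tau}x_1^{-1}$. Hence \eqref{eq-shift} and
\eqref{eq-psi} give
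\[
L\big((y_1-q^{b+1})f\big)=\CT_x\phi(x_1)D(x_2,\dots,x_{m+1})W,
\]
where
\begin{multline*}
\phi(\zeta):=(q^{a+1}/\zeta-q)\,f(q/\zeta,y_1,\dots,y_{k-1})\,
P_\lambda\Big[\overline Z_{m+1}-\frac{1-q}{1-\tau}\zeta^{-1}\Big]\\
\times P_\mu\Big[Z_{m+1}+\frac{q^{c-b}-q^a}{1-\tau}-\frac{1-q}{1-\tau}t\zeta\Big]
\prod_{i=1}^n\psi(x_i).
\end{multline*}
The coefficients of $\phi$ are symmetric in $x_1,\dots,x_{m+1}$. Suppose that the
exponents of $y_1$ in $f$ lie between $0$ and $\xi_1-1$. By \eqref{eq-degree},
the exponents of $\zeta$ in $\phi$ then lie between $-\xi_1-\ell(\lambda)\ge-m$
and $\ell(\mu)\le m$. So Lemma~\ref{lem-exchange} applies, and by \eqref{eq-Z}
its conclusion is \eqref{eq-cyc} with $Q=\tau$. Now build $\xi$ one cell at a
time and apply Lemma~\ref{lem-rec} at each step.
\end{proof}

\section{The case $\xi=\emptyset$}\label{sec-empty}

In this section $q$ and $t$ are indeterminates until the last step. We introduce
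an auxiliary number of variables $N\ge n$, and a subscript on the form
$[\,\cdot\,,\cdot\,]$ records the number of variables.

\subsection{A series for the functional $\cL$}

\begin{lem}\label{lem-series}
Let $w=qt^Nz$, and let $g$ and $h$ be Laurent polynomials over $\F$ in $n$ and
$N$ variables, respectively. Then, as power series in $z$,
\[
\Omega(z\pt0;\pt0^*)\;\cL\big(\bar g\cdot h(x_1,\dots,x_n,t^n,\dots,t^{N-1})\big)
=\sum_{\nu\in\N^n}a_\nu z^{|\nu|}\,[h,E_\nu]_N\,[g,E_\nu]_n^* .
\]
\end{lem}

\begin{proof}
Let $f$ be the argument of $\cL$. Padding $\nu\in\N^n$ with zeros appends
$t^n,\dots,t^{N-1}$ to $\pt\nu$, and $g(\pt\nu)^*=\bar g(\pt\nu)$. By (E4), the
term of index $\nu$ on the right is therefore $f(\pt\nu)$ times a factor
independent of $g$ and $h$. Thus both sides are linear functions of $f$ alone,
and it suffices to take $h=1$ and $g=E_\rho$ with $\rho\in\Z^n$.

By duality, $[E_\rho,E_\nu]_n=E_\nu(\pt\rho)\ev E_\rho$. So by (E5) the
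right-hand side is $\Omega(z\pt0;\pt\rho^*)\ev\overline E_\rho$. The product
defining $\Omega$ telescopes to
\[
\Omega(z\pt0;u)=\prod_{j=1}^n\frac{(wu_j)_\infty}{(zu_j)_\infty},
\]
and the coordinates of $\pt\rho^*$ are the $q^{\rho^+_j}t^{1-j}$ in some order.
Hence
\[
\Omega(z\pt0;\pt\rho^*)=\Omega(z\pt0;\pt0^*)\,(z)_{\rho^+}/(w)_{\rho^+},
\]
in agreement with \eqref{def-L}.
\end{proof}

\subsection{The antisymmetrized Cauchy identity}
Write
\[
X:=\sum_{i\le m}x_i,\qquad X':=\sum_{m<i\le N}x_i,\qquad
U:=\sum_{j\le m}u_j,\qquad U':=\sum_{m<j\le n}u_j .
\]
Directly from its definition, $\Omega=RK$ with
$R:=\prod_{1\le i<j\le m}(1-tx_iu_j)(1-x_ju_i)$ and
\begin{equation}\label{def-K}
K(x;u):=K_0\,\sigma\Big[\frac{(1-\tau)XU+(1-t)XU'+q(1-t)X'U}{1-q}\Big],
\end{equation}
where $K_0$ is the product of the factors of $\Omega$ with $i,j>m$. The series
$K$ is symmetric in $x_1,\dots,x_m$ and in $u_1,\dots,u_m$. The polynomial $R$
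has degree $m-1$ in each variable, so $\Alt_x\Alt_uR$ is a constant times
$\Delta(x)\Delta(u)$. The constant is nonzero, because at $t=1$ it equals $m!$
by Cauchy's determinant. Applying \eqref{eq-A} to (E5) in both sets of variables
thus gives
\begin{equation}\label{eq-AK}
\sum_{\nu\in\N^n}a_\nu\,\frac{\cA E_\nu}{\Delta_t}(x)\,
\Big(\frac{\cA E_\nu}{\Delta_t}\Big)^{\!*}(u)=C\,K(x;u),
\end{equation}
where $C\in\F\setminus\{0\}$ depends only on $m$.

Put $h_\mu:=\Delta_tP_\mu[Z_m]$, in any number $N\ge m$ of variables. The next
lemma says that pairing with $h_\mu$ amounts to evaluation at a single point. It
is close to the evaluation symmetry of Concha and Lapointe~\cite{CL}. The
expansion \eqref{eq-h} in its proof is essentially \cite[Proposition~7.1]{HJZ},
which here follows at once from \eqref{eq-AK}.

\begin{lem}\label{lem-point}
There is a constant $\gamma\in\F$, depending only on $m$, such that for
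$\ell(\mu)<m$ and every Laurent polynomial $f$,
\[
[h_\mu,f]_N=\gamma\,(qt^N)_\delta\,q^{(1-m)|\mu|}
P_\mu\Big[\frac{1-q^mt^N}{1-\tau}\Big]\;\frac{\cA f}{\Delta_t}(\pt{\mu+\delta}).
\]
\end{lem}

\begin{proof}
Take $n=m$ in \eqref{eq-AK}, so that $K=\sigma[\frac{1-\tau}{1-q}Z_mU]$. By
\eqref{eq-cauchy} and \eqref{eq-weyl}, comparing coefficients of $P_\mu(u)$
yields
\begin{equation}\label{eq-h}
h_\mu=\sum_{\nu\in\N^m,\ \nu^+=\mu+\delta}d_\nu\,\cA E_\nu(x_1,\dots,x_N),
\end{equation}
with $d_\nu\in\F$ independent of $N$. By (E4) the operator $\cA$ is
self-adjoint, so $[\cA E_\nu,f]_N=(\cA f)(\pt\nu)\ev E_\nu$. For $\nu$ as in
\eqref{eq-h}, the point $\pt\nu$ is obtained from $\pt{\mu+\delta}$ by permuting
the first $m$ coordinates, and $\cA f/\Delta_t$ is symmetric in these. Therefore
\[
[h_\mu,f]_N=\gamma_\mu\,\frac{\cA f}{\Delta_t}(\pt{\mu+\delta}),\qquad
\gamma_\mu:=\sum_\nu d_\nu\,\Delta_t(\pt\nu)\ev E_\nu .
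\]
By (E3), $\gamma_\emptyset=\gamma\,(qt^N)_\delta$ with $\gamma$ independent of
$N$. By the symmetry of the form,
\[
\gamma_\mu=[h_\mu,h_\emptyset]_N=[h_\emptyset,h_\mu]_N
=\gamma_\emptyset\,P_\mu[Z_m]\big|_{x=\pt\delta}.
\]
Finally, $Z_m=q^{1-m}(1-q^mt^N)/(1-\tau)$ at $x=\pt\delta$.
\end{proof}

\subsection{The evaluation}
For $\ell(\lambda),\ell(\mu)<m$ put
\begin{gather*}
A:=\sum_i(q^{-\mu_i}-1)\tau^{i-1},\qquad
B:=\sum_j(q^{\lambda_j}-1)\tau^{1-j},\\
\cN_{\lambda\mu}(z):=\sigma\Big[z\,\frac{(1-\tau)AB-\tau A+B}{1-q}\Big].
\end{gather*}
Since $1-q$ divides $A$ and $B$ in $\Z[q^{\pm1},\tau^{\pm1}]$, the series
$\cN_{\lambda\mu}(z)$ is a finite product of factors $(1-zq^i\tau^j)^{\pm1}$.
Define the rational function
\begin{multline*}
G_{\lambda\mu}:=(-1)^{|\mu|}(q/z)^{|\lambda|}q^{\sum_i\binom{\mu_i}2}\tau^{-n(\mu)}
P_\lambda\Big[\frac{1-q^mt^n}{1-\tau}\Big]
P_\mu\Big[\frac{1-q^{m-1}w/z}{1-\tau}\Big]\\
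\times\cN_{\lambda\mu}(z)\,
\frac{(w/z)_\delta\,(qt^n)_\delta}{(w)_{\lambda+\delta}\,(qt^{n-1}/z)_{\mu+\delta}} .
\end{multline*}

\begin{prop}\label{prop-empty}
The function $G_{\lambda\mu}$ is regular at \eqref{eq-spec}, and there
\[
F_{n,m}(a,b,c,\lambda,\emptyset,\mu)=[m]_\tau!\,M_n(a,b,c)\,G_{\lambda\mu}.
\]
\end{prop}

\begin{proof}
Let $x_0=qt^{n-1}/z$ and
\[
H_{\lambda\mu}:=x_0^{|\lambda|-|\mu|}\,\cL\Big(\overline{\Delta_t}\,\Delta_t\,
P_\lambda[\overline Z_m]\,P_\mu\Big[Z_m+\frac{qt^n-w/z}{1-\tau}\Big]\Big).
\]
Write $\doteq$ for equality up to a factor in $\F(\!(z)\!)$ that does not depend
on $n$, $N$, $\lambda$ or $\mu$. We first show that
$H_{\lambda\mu}\doteq G_{\lambda\mu}$ when $w=qt^Nz$.

Apply Lemma~\ref{lem-series} with $g=h_\lambda$ and $h=h_\mu$. The argument of
$\cL$ is then the one in $H_{\lambda\mu}$. Evaluate both pairings by
Lemma~\ref{lem-point} and sum the series by \eqref{eq-AK}. Using
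\[
(qt^n)_\delta^*\doteq t^{-n|\delta|}(qt^n)_\delta,\qquad
\Big(q^{1-m}\frac{1-q^mt^n}{1-\tau}\Big)^{\!*}=t^{1-n}\frac{1-q^mt^n}{1-\tau},
\qquad R(z\pt0;\pt0^*)\doteq1,
\]
we obtain
\begin{multline}\label{eq-H}
H_{\lambda\mu}\doteq
\frac{(q/z)^{|\lambda|}\,(qt^N)_\delta(qt^n)_\delta}
{(q^{m-1}x_0)^{|\mu|}\,t^{n|\delta|}}\,
P_\lambda\Big[\frac{1-q^mt^n}{1-\tau}\Big]
P_\mu\Big[\frac{1-q^mt^N}{1-\tau}\Big]\\
\times\frac{K(z\pt{\mu+\delta};\pt{\lambda+\delta}^*)}{K(z\pt0;\pt0^*)} .
\end{multline}
In the last quotient $K_0$ cancels. At both points
$(1-t)X'=z(t^m-t^N)$ and $(1-t)U'=t^{1-n}-t^{1-m}$, so \eqref{def-K} reads
\[
K/K_0=\sigma\Big[\frac{(1-\tau)XU-t^{1-m}X+qzt^mU}{1-q}\Big]\,
\sigma\Big[\frac{t^{1-n}X-wU}{1-q}\Big].
\]
The first factor involves neither $n$ nor $N$. In the denominator of
\eqref{eq-H} it is therefore $\doteq1$. In the numerator we have
\[
X=zq^{1-m}\Big(A+\frac{1-\tau^m}{1-\tau}\Big),\qquad
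U=q^{m-1}\Big(B+\frac{\tau^{1-m}-\tau}{1-\tau}\Big),
\]
so there it is $\doteq\cN_{\lambda\mu}(z)$. By \eqref{eq-sigma}, the second
factor contributes to the quotient
\begin{align*}
\frac1{(w)_{\lambda+\delta}}\prod_{(i,j)\in\mu+\delta}\frac1{1-zq^{-j}t^{i-n}}
&=\frac{\prod_{(i,j)\in\mu+\delta}(-x_0q^{j-1}t^{1-i})}
{(w)_{\lambda+\delta}\,(x_0)_{\mu+\delta}}\\
&\doteq\frac{t^{n|\delta|}(-q^{m-1}x_0)^{|\mu|}q^{\sum_i\binom{\mu_i}2}\tau^{-n(\mu)}}
{(w)_{\lambda+\delta}\,(x_0)_{\mu+\delta}} .
\end{align*}
Substituting in \eqref{eq-H} gives
\begin{equation}\label{eq-HG}
H_{\lambda\mu}=\varepsilon\,G_{\lambda\mu},
\end{equation}
where $\varepsilon\in\F(\!(z)\!)$ depends only on $m$. Both sides of
\eqref{eq-HG} are rational in $w$ and agree at $w=qt^Nz$ for every $N\ge n$.
Hence \eqref{eq-HG} holds identically in $w$. The function
$G_{\emptyset\emptyset}$ is regular and nonzero at \eqref{eq-spec}, so
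$\varepsilon=H_{\emptyset\emptyset}/G_{\emptyset\emptyset}$ is rational and
regular there.

Now impose \eqref{eq-spec}, so that $qt^n-w/z=(q^{c-b}-q^a)x_0$. We have
\[
D(x_1,\dots,x_m)=t^{\binom m2}\,\overline{\Delta_t}\prod_{1\le i<j\le m}(x_i-\tau x_j),
\]
and $\overline{\Delta_t}W$ is antisymmetric in $x_1,\dots,x_m$ by
\eqref{eq-anti}. Thus only the antisymmetric part of $\prod(x_i-\tau x_j)$
contributes to \eqref{def-F}. Since $\Alt\Delta_t=[m]_t!\,\Delta\ne0$, we may
replace that product by a constant multiple of $\Delta_t$.
Proposition~\ref{prop-moments} then gives
\[
F_{n,m}(a,b,c,\lambda,\emptyset,\mu)=\varepsilon'M_n(a,b,c)\,H_{\lambda\mu},
\]
where $\varepsilon'$ depends only on $m$ and $c$.

The constant $\varepsilon\varepsilon'$ is independent of $n$, $\lambda$ and
$\mu$, so we compute it for $n=m$ and $\lambda=\mu=\emptyset$. There the
constant term is $M_m(a,b,c+1)$, and
\[
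\frac{M_m(a,b,c+1)}{M_m(a,b,c)}
=\prod_{i=0}^{m-1}\frac{1-\tau^{i+1}}{1-\tau}\,
\frac{(q^{a+b+1}t^i)_i\,(qt^{i+1})_i}{(q^{a+1}t^i)_i\,(q^{b+1}t^i)_i}
=[m]_\tau!\,G_{\emptyset\emptyset}.
\]
Hence $\varepsilon\varepsilon'=[m]_\tau!$. In particular $\varepsilon\ne0$ at
\eqref{eq-spec}, so $G_{\lambda\mu}=H_{\lambda\mu}/\varepsilon$ is regular
there, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Propositions~\ref{prop-xi} and \ref{prop-empty} evaluate the constant term. It
remains to compare the result with \eqref{eq-main}. We keep the notation
\eqref{eq-spec} and compare rational functions of $z=q^{-b}$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with the dependence on $\xi$. By \eqref{eq-hyp}, for $j\le\xi_1$ the
$j$th column of $\lambda+\delta$ has length $m-j$. So $\eta^+$ is obtained from
$\lambda+\delta$ by adding the cells $(i+m-j,j)$ for $(i,j)\in\xi$, and
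\[
(v)_{\eta^+}=(v)_{\lambda+\delta}\,(vt^{1-m};\tau,t)_\xi
\]
for every $v$. The right-hand side of \eqref{eq-main} depends on $\eta^+$ only
through the factor $(zt^{m-1})_{\eta^+}/(w)_{\eta^+}$. Its quotient by its value
at $\xi=\emptyset$ is therefore
\[
q^{(b+1)|\xi|}P_\xi^{(\tau,t)}(1,t,\dots,t^{n-m-1})\,
\frac{(z;\tau,t)_\xi}{(wt^{1-m};\tau,t)_\xi},
\]
which is the factor in Proposition~\ref{prop-xi}.

We may thus assume that $\xi=\emptyset$, so that $\eta^+=\lambda+\delta$. The
first two lines of the right-hand side of \eqref{eq-main} agree with the first
line of $G_{\lambda\mu}$, and the fourth line equals
\[
[m]_\tau!\,M_n(a,b,c)\,
\frac{(w/z)_\delta\,(qt^n)_\delta}{(w)_{\lambda+\delta}\,(qt^{n-1}/z)_{\mu+\delta}} .
\]
In the third line the last product is $1$. Put
\[
A':=\sum_{i=1}^{m-1}q^{-\mu_i}\tau^{i-1}=A+\frac{1-\tau^{m-1}}{1-\tau}.
\]
By \eqref{eq-sigma}, the other two products are $\sigma[zS_1/(1-q)]$ and
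$\sigma[zS_2/(1-q)]$, where
\begin{align*}
S_1&=\sum_{i,j=1}^{m-1}q^{-\mu_i}\tau^{i-j}(q^{\lambda_j}-q^{\lambda_{j+1}})
=A'\big((1-\tau)B+\tau q^{\lambda_1}-\tau\big),\\
S_2&=\sum_{i=1}^{m-1}\tau^i(q^{\lambda_{m-i}}-q^{\lambda_1-\mu_i})
=\tau^{m-1}B+\tau(A'-A)-\tau q^{\lambda_1}A'.
\end{align*}
Since $S_1+S_2=(1-\tau)AB-\tau A+B$, the third line equals
$\cN_{\lambda\mu}(z)$. So the right-hand side of \eqref{eq-main} is
$[m]_\tau!\,M_n(a,b,c)\,G_{\lambda\mu}$, and Proposition~\ref{prop-empty}
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLT} V. A. Alba, V. A. Fateev, A. V. Litvinov and G. M. Tarnopolskiy,
\emph{On combinatorial expansion of the conformal blocks arising from AGT
conjecture}, Lett. Math. Phys. 98 (2011), 33--64.

\bibitem{ARW} S. P. Albion, E. M. Rains and S. O. Warnaar,
\emph{AFLT-type Selberg integrals}, Comm. Math. Phys. 388 (2021), 735--791.

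\bibitem{Aomoto} K. Aomoto, \emph{Jacobi polynomials associated with Selberg
integrals}, SIAM J. Math. Anal. 18 (1987), 545--549.

\bibitem{Askey} R. Askey, \emph{Some basic hypergeometric extensions of integrals
of Selberg and Andrews}, SIAM J. Math. Anal. 11 (1980), 938--951.

\bibitem{BDF} T. H. Baker, C. F. Dunkl and P. J. Forrester, \emph{Polynomial
eigenfunctions of the Calogero--Sutherland--Moser models with exchange terms},
in: Calogero--Moser--Sutherland Models, Springer, 2000, 37--51.

\bibitem{BF} T. H. Baker and P. J. Forrester, \emph{Generalizations of the
$q$-Morris constant term identity}, J. Combin. Theory Ser. A 81 (1998), 69--87.

\bibitem{BLM} O. Blondeau-Fournier, L. Lapointe and P. Mathieu, \emph{Double
Macdonald polynomials as the stable limit of Macdonald superpolynomials},
J. Algebraic Combin. 41 (2015), 397--459.

\bibitem{Cherednik} I. Cherednik, \emph{Nonsymmetric Macdonald polynomials},
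Int. Math. Res. Not. 1995, no. 10, 483--515.

\bibitem{CL} M. Concha and L. Lapointe, \emph{Symmetry and Pieri rules for the
bisymmetric Macdonald polynomials}, arXiv:2307.02385.

\bibitem{GX} I. M. Gessel and G. Xin, \emph{A short proof of the
Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc. 134 (2006),
2179--2187.

\bibitem{Habsieger} L. Habsieger, \emph{Une $q$-int\'egrale de Selberg et Askey},
SIAM J. Math. Anal. 19 (1988), 1475--1489.

\bibitem{HJZ} R. Z. Huang, W. Jiang and Y. Zhou, \emph{An AFLT-type generalization
of the $q$-Baker--Forrester ex-conjecture}, arXiv:2609.05836.

\bibitem{Kadell} K. W. J. Kadell, \emph{A proof of Askey's conjectured $q$-analogue
of Selberg's integral and a conjecture of Morris}, SIAM J. Math. Anal. 19 (1988),
969--986.

\bibitem{Kaneko} J. Kaneko, \emph{$q$-Selberg integrals and Macdonald
polynomials}, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 583--637.

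\bibitem{KNPV} G. K\'arolyi, Z. L. Nagy, F. V. Petrov and V. Volkov, \emph{A new
approach to constant term identities and Selberg-type integrals}, Adv. Math. 277
(2015), 252--282.

\bibitem{Knop} F. Knop, \emph{Integrality of two variable Kostka functions},
J. Reine Angew. Math. 482 (1997), 177--189.

\bibitem{Mac95} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Mac03} I. G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal
Polynomials}, Cambridge University Press, 2003.

\bibitem{Marshall} D. Marshall, \emph{Symmetric and nonsymmetric Macdonald
polynomials}, Ann. Comb. 3 (1999), 385--415; arXiv:math/9812080.

\bibitem{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric
Macdonald polynomials}, Duke Math. J. 91 (1998), 621--634; arXiv:q-alg/9610014.

\bibitem{Morris} W. G. Morris, \emph{Constant Term Identities for Finite and Affine
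Root Systems: Conjectures and Theorems}, Ph.D. thesis, University of
Wisconsin--Madison, 1982.

\bibitem{Selberg} A. Selberg, \emph{Bemerkninger om et multipelt integral}, Norsk
Mat. Tidsskr. 26 (1944), 71--78.

\bibitem{Warnaar} S. O. Warnaar, \emph{$q$-Selberg integrals and Macdonald
polynomials}, Ramanujan J. 10 (2005), 237--268.

\bibitem{XZ} G. Xin and Y. Zhou, \emph{Symmetric function generalizations of the
$q$-Baker--Forrester ex-conjecture and Selberg-type integrals}, arXiv:2210.13469.

\bibitem{Zhou} Y. Zhou, \emph{The AFLT $q$-Morris constant term identity},
arXiv:2210.13245.

\end{thebibliography}

\end{document}
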